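\documentclass[10pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bK}{{\mathbb K}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ov}{\overline}

\begin{document}

\title{Equivariant rigidity by a change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Buch, Chaput, and Perrin that
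  irreducible convex subvarieties, such as Schubert and Richardson varieties,
  are determined by their equivariant classes when the fixed points are fully
  definite. Near such a fixed point, a substitution $x_i = y_i^{a_i}$ makes the
  equations of every torus-stable subvariety homogeneous. The degree of the
  resulting projective scheme depends only on the equivariant class, and it
  vanishes exactly when the subvariety misses the point. The argument works in
  every characteristic and allows the ambient variety to be singular.
\end{abstract}

\maketitle


\section{Introduction}

A subvariety is said to be rigid when it can be recovered from its cohomology
class. For a Schubert variety one can only hope to recover it up to translation,
and even this may fail; see \cite{HM, DL} and the works cited there. Buch,
Chaput, and Perrin \cite{BCP} discovered that the equivariant class always
suffices, for Richardson varieties as well, and used this to settle a conjecture
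on curve neighborhoods. The purpose of this note is to simplify the proof of
their main theorem.

Let a torus $T$ act on a projective variety $X$ over an algebraically closed
field, and let $\Omega \subset X$ be closed and $T$-stable. We use the
terminology of \cite{BCP}. With $Z$ ranging over the $T$-stable closed
subvarieties of $X$, irreducible or not, $\Omega$ is \emph{$T$-convex} if
\[
  Z^T \subset \Omega \ \Longrightarrow \ Z \subset \Omega \,,
\]
and $\Omega$ is \emph{$T$-equivariantly rigid} if
\[
  [Z] = c\,[\Omega] \text{ for some } c \in \Q \ssm \{0\}
  \ \Longrightarrow \ Z = \Omega \,.
\]
Here $Z^T$ is the fixed locus and $[Z]$ is the equivariant Chow class. A fixed
point $p$ is \emph{fully definite} if the weights of the Zariski tangent space
$T_pX$ lie in an open half-space, that is, if some cocharacter $\rho : \bG_m \to
T$ has only positive weights on $T_pX$. Finally, a subgroup $\bG_m \subset T$
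with $X^{\bG_m} = X^T$ partitions $X$ into the Bia{\l}ynicki-Birula cells $X_p^+
= \{x \in X \mid \lim_{t \to 0} t.x = p\}$, indexed by $p \in X^T$ \cite{BB}.
These cells form a \emph{stratification} if the closure of each of them is a
union of cells.

\begin{mainthm}[Buch--Chaput--Perrin]
  Suppose that $T$ acts with finite fixed locus on a non-singular projective
  variety $X$, and that $\bG_m \subset T$ has the same fixed points as $T$.
  \smallskip

  \noindent{\rm(a)} If the cells $X_p^+$ form a stratification, then their
  closures are $T$-convex.\smallskip

  \noindent{\rm(b)} If every point of $X^T$ is fully definite, then every
  irreducible $T$-convex subvariety of $X$ is $T$-equivariantly rigid.
\end{mainthm}

Part (a) is a direct consequence of the definitions, and we keep the argument of
\cite{BCP} for it. The work lies in part (b), where one must show that the class
$[Z]$ decides whether $Z$ contains a given fully definite point $p$. In
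\cite[\S3]{BCP} this takes four steps. The class is restricted to $p$. The
restriction is expressed through a Chern class and the class of the tangent cone
of $Z$, by \cite[Prop.~17.4.1]{AF}. The tangent cone is pushed forward to a
representation with a single weight. Its image is then compared with a
projective variety, using the theorem of Edidin and Graham on quotients with
finite stabilizers \cite{EG}. The same fact follows from the theory of
equivariant multiplicities of Rossmann \cite{Ro} and Brion \cite[\S4]{Br}. In
Brion's treatment these are constructed from the localization theorem and
identified with multiplicities of graded algebras. One can also use the
positivity of multidegrees, obtained by Gr\"obner degeneration
\cite[Ch.~8]{MS}.

We replace these arguments with one flat pullback. In suitable affine
coordinates centered at $p$, the equations of $Z$ are weighted homogeneous with
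positive weights $a_i$. Substituting $x_i = y_i^{a_i}$ makes them homogeneous,
so they define a projective scheme. As the substitution is flat, the degree of
this scheme is a linear function of $[Z]$, and it is zero exactly when $p \notin
Z$. No class is restricted to a fixed point, and no tangent cone, degeneration,
localization theorem, or quotient with stabilizers appears. The only results we
quote are the formal properties of equivariant Chow groups and the existence of
an equivariant projective embedding, which supplies the coordinates. In
particular, it is enough for $X$ to be normal.

The substitution itself is classical: it presents a weighted projective space as
a finite quotient of an ordinary one \cite{Do}. The idea of using a power map to
reach a projective space is already in \cite[Prop.~3.1]{BCP}, and the deduction
of rigidity from fixed points is also theirs. Our contribution is to use a power
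map in the opposite direction, from a space on which $\bG_m$ acts freely, and to
apply it to $Z$ itself. This is what makes the other steps unnecessary.

In a different direction, Gonzales and Lowen \cite{GL} have shown that the cell
closures in the setting of the theorem are always $\bG_m$-equivariantly rigid.
They prove the same for irreducible intersections of two opposite cell closures
when the cells form a stratification. These results need no definiteness
assumption, whereas part (b) applies to all irreducible $T$-convex subvarieties.

Section~\ref{sec:actions} lists the standard facts that we use.
Section~\ref{sec:degree} carries out the substitution, and parts (b) and (a) are
proved in Sections~\ref{sec:rigidity} and~\ref{sec:cells}. In
Section~\ref{sec:richardson} we recall how the rigidity of Richardson varieties
follows.


\section{Torus actions}\label{sec:actions}

The ground field $\bK$ is algebraically closed, of any characteristic. A variety
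is reduced and may have several components. Every irreducible normal projective
$T$-variety has an equivariant closed embedding into $\bP(V)$ for some
representation $V$ of $T$ \cite[Thm.~1]{Su}.

We write $A^T(X)$ for the total equivariant Chow group of $X$ with rational
coefficients, and $A(X)$ when the torus is trivial. If $X$ is non-singular, then
$A^T(X)$ is the additive group of the ring $H^*_T(X) \otimes \Q$ of \cite{BCP}.
The class of a $T$-stable closed subscheme is the sum of the classes of its
irreducible components, each counted with its multiplicity. We need three
operations from \cite{EG}.

\begin{enumerate}
  \item[(A1)] An equivariant closed embedding $\iota : X \to Y$ gives a linear
  map $\iota_* : A^T(X) \to A^T(Y)$ with $\iota_*[Z] = [\iota(Z)]$.

  \item[(A2)] Let $\rho : S \to T$ be a homomorphism of tori, and let $f : Y \to
  X$ be a flat morphism of constant relative dimension from an $S$-variety to a
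  $T$-variety, such that $f(s.y) = \rho(s).f(y)$. Then there is a linear map
  $f^* : A^T(X) \to A^S(Y)$ with $f^*[Z] = [f^{-1}(Z)]$, where $f^{-1}(Z)$ is
  the inverse image scheme.

  \item[(A3)] For the scalar action of $\bG_m$ we have $A^{\bG_m}(\bA^{N+1} \ssm
  \{0\}) = A(\bP^N)$. The class of a closed subscheme of $\bP^N$ corresponds to
  the class of its punctured affine cone.
\end{enumerate}

These are the ordinary pushforward and flat pullback \cite[\S1.4, \S1.7]{Fu},
applied to the spaces $(X \times E_T)/T$ that define equivariant Chow groups.
For instance, (A2) is pullback along $(Y \times E_S \times E_T)/S \to (X \times
E_T)/T$.

Let $\deg : A(\bP^N) \to \Q$ be the linear map that takes the value $1$ on
linear subspaces of every dimension. For a closed subscheme $Y \subset \bP^N$,
the number $\deg\,[Y]$ is the sum of the degrees of its components, counted with
multiplicity. It is positive unless $Y$ is empty.


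\section{Degrees at fixed points}\label{sec:degree}

Let $X$ be a normal projective $T$-variety and $p \in X^T$ a fully definite
point. Fix a cocharacter $\rho$ with positive weights on $T_pX$.

\begin{lemma}\label{lemma:coord}
  If $X$ is irreducible, then there is an equivariant closed embedding $\iota :
  X \to \bP^N$ such that $p = [1:0:\dots:0]$ and
  \[
    \rho(t).[1:x_1:\dots:x_N] \,=\, [1:t^{a_1}x_1:\dots:t^{a_N}x_N]
    \qquad \text{with all } a_i > 0 \,.
  \]
\end{lemma}
\begin{proof}
  Embed $X$ equivariantly in $\bP(V)$, and shrink $V$ so that $X$ lies in no
  hyperplane. A basis of weight vectors whose first member represents $p$ gives
  the displayed formula for some integers $a_i$. The function $x_i$ is a
  non-zero element of the maximal ideal $\fm \subset \cO_{X,p}$, so it has a
  non-zero leading term in $\fm^k/\fm^{k+1}$ for some $k \geq 1$. This space is
  a quotient of $\Sym^k((T_pX)^\vee)$. Hence $a_i$ is a sum of $k$ weights of
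  $\rho$ on $T_pX$.
\end{proof}

\begin{prop}\label{prop:degree}
  There is a linear map $\delta_p : A^T(X) \to \Q$ such that, for every
  $T$-stable closed subvariety $Z \subset X$, we have $\delta_p[Z] > 0$ if $p
  \in Z$ and $\delta_p[Z] = 0$ if $p \notin Z$.
\end{prop}
\begin{proof}
  The component of $X$ containing $p$ is open and $T$-stable, so by restricting
  to it we may assume that $X$ is irreducible. With the coordinates of
  Lemma~\ref{lemma:coord}, define
  \[
    \phi : \bA^{N+1} \ssm \{0\} \to \bP^N \,, \qquad
    \phi(y_0,y_1,\dots,y_N) = [1:y_1^{a_1}:\dots:y_N^{a_N}] \,.
  \]
  This map is flat of relative dimension one, since $\bK[y_0,\dots,y_N]$ is a
  free module over $\bK[y_1^{a_1},\dots,y_N^{a_N}]$, and it satisfies $\phi(ty)
  = \rho(t).\phi(y)$. Using (A1)--(A3), let $\delta_p$ be the composition
  \[
    A^T(X) \xrightarrow{\ \iota_*\ } A^T(\bP^N) \xrightarrow{\ \phi^*\ }
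    A^{\bG_m}(\bA^{N+1} \ssm \{0\}) = A(\bP^N) \xrightarrow{\ \deg\ } \Q \,.
  \]
  Then $\delta_p[Z]$ is the degree of the projective scheme
  $\phi^{-1}(Z)/\bG_m$. If $p \in Z$, this scheme contains $[1:0:\dots:0]$, so
  its degree is positive. If $p \notin Z$, it is empty, because $\phi(y) \in Z$
  would give $p = \lim_{t \to 0} \rho(t).\phi(y) \in Z$.
\end{proof}

\begin{example}
  Take $X = \bP^2$ and $T = \bG_m$, with $(a_1,a_2) = (1,2)$. The conic $x_0x_2
  = x_1^2$ becomes $y_2^2 = y_1^2$, and the line $x_2 = 0$ becomes the double
  line $y_2^2 = 0$. Both have $\delta_p = 2$. The line $x_0 = 0$ becomes the
  empty scheme and has $\delta_p = 0$.
\end{example}


\section{Rigidity of convex subvarieties}\label{sec:rigidity}

The next statement contains part (b) of the main theorem.

\begin{thm}\label{thm:rigid}
  Let $X$ be a normal projective $T$-variety and $\Omega \subset X$ an
  irreducible $T$-convex subvariety. If every fixed point outside $\Omega$ is
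  fully definite, then $\Omega$ is $T$-equivariantly rigid.
\end{thm}
\begin{proof}
  Suppose that $[Z] = c\,[\Omega]$ with $c \neq 0$. For $p \in X^T \ssm \Omega$,
  Proposition~\ref{prop:degree} gives $\delta_p[Z] = c\,\delta_p[\Omega] = 0$,
  hence $p \notin Z$. Thus $Z^T \subset \Omega$, and $Z \subset \Omega$ by
  convexity. Now forget the action. The class $c\,[\Omega] \in A(X)$ is
  non-zero, as $\Omega$ has positive degree in a projective embedding of $X$. So
  $Z$ has a component of dimension $\dim \Omega$, and this component must be
  $\Omega$.
\end{proof}

\begin{remark}
  When $\bK = \C$ and $X$ is non-singular, the maps that make up $\delta_p$ also
  exist in singular equivariant cohomology, where they have the same effect on
  classes of subvarieties \cite[Ch.~19]{Fu}. The proof therefore applies to that
  theory without change.
\end{remark}


\section{Convexity of Bia{\l}ynicki-Birula cells}\label{sec:cells}

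Let $X$ be a projective $T$-variety, and let $\bG_m$ act through a cocharacter
for which $X^{\bG_m} = X^T$. Part (a) of the main theorem is a special case of
the following proposition, whose proof is that of \cite[\S5]{BCP}.

\begin{prop}\label{prop:cells}
  A closed subvariety $\Omega \subset X$ that is a union of cells is $T$-convex.
\end{prop}
\begin{proof}
  Since $T$ commutes with $\bG_m$ and fixes all limit points, it preserves each
  cell, and hence $\Omega$. Let $Z$ be closed and $T$-stable with $Z^T \subset
  \Omega$, and let $z \in Z$. The point $q = \lim_{t \to 0} t.z$ lies in $Z^T$,
  so it lies in $\Omega$. As $z$ and $q$ belong to the same cell, we get $z \in
  \Omega$.
\end{proof}


\section{Rigidity of Richardson varieties}\label{sec:richardson}

For completeness we derive the application to flag varieties, following
\cite[\S6]{BCP}. Let $G$ be a connected reductive group with opposite Borel
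subgroups $B$ and $B^-$, put $T = B \cap B^-$, and let $X = G/P$ with $P \supset
B$ parabolic. An element $w$ of the Weyl group gives the Schubert varieties $X_w
= \ov{Bw.P}$ and $X^w = \ov{B^-w.P}$. By a \emph{Richardson variety} we mean a
$G$-translate of a non-empty intersection $X_w \cap X^u$. Such a variety is
irreducible \cite{Ri}.

\begin{cor}[{\cite[Thm.~6.3]{BCP}}]
  If a Richardson variety in $G/P$ is $T$-stable, then it is both $T$-convex and
  $T$-equivariantly rigid.
\end{cor}
\begin{proof}
  Let $\rho$ be a cocharacter that is positive on the roots of $B$. For $b \in
  B$, the element $\rho(t)\,b\,\rho(t)^{-1}$ has a limit in $T$ as $t \to 0$, so
  each point of $Bw.P$ flows to $w.P$. By the Bruhat decomposition, $\rho$ has
  the same fixed points as $T$, and its cells are the $B$-orbits.
  Proposition~\ref{prop:cells}, applied to $\rho$ and to $\rho^{-1}$, shows that
  $X_w$ and $X^u$ are convex. It follows from the definition that $\Omega = X_w
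  \cap X^u$ and its translates by $N_G(T)$ are convex as well.

  There are no other $T$-stable translates. Indeed, if $g.\Omega$ is $T$-stable,
  then $T$ and $g^{-1}Tg$ are maximal tori in the stabilizer of $\Omega$. They
  are conjugate there, so $gh \in N_G(T)$ for some $h$ with $h.\Omega = \Omega$.

  Finally, the tangent weights at $w.P$ are images under $w$ of negative roots,
  so they are positive on the cocharacter $w \rho^{-1} w^{-1}$. Hence
  Theorem~\ref{thm:rigid} applies.
\end{proof}


\end{document}
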